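\documentclass[a4paper, reqno]{amsart}

\usepackage{enumitem}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\K}{\mathbf{k}}
\newcommand{\La}{\Lambda}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\isom}{\cong}
\newcommand{\J}{\mathcal{J}}

\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\m}{mod}
\DeclareMathOperator{\soc}{soc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title[Cluster tilting and $\tau$-orbits]{$n$-cluster tilting subcategories for radical square zero algebras via $\tau$-orbits}
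\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Vaso's classification of the algebras $\K Q/\J^2$ that admit an $n$-cluster tilting subcategory. We show that such a subcategory is obtained by selecting every $n$-th module in each orbit of the classical Auslander--Reiten translation. The classification then amounts to computing the lengths of these orbits.
\end{abstract}

\maketitle

\section*{Introduction}

Auslander--Reiten theory organizes the indecomposable modules over a finite-dimensional algebra $\La$ by means of the translation $\tau$. Iyama \cite{IYA2, IYA1} developed a higher-dimensional version of this theory, which takes place in an \emph{$n$-cluster tilting subcategory} of the module category $\m\La$. There the roles of $\tau$ and $\tau^{-}$ are played by $\tau_n=\tau\Omega^{n-1}$ and $\tau_n^{-}=\tau^{-}\Omega^{-(n-1)}$.

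For $n\geq 2$, the existence of such a subcategory has been decided only for special classes of algebras. Let $Q$ be a finite connected quiver with arrow ideal $\J$. We write $A_m$ for the linearly oriented path and $\tilde{A}_m$ for the oriented cycle, each with $m\geq 1$ vertices. The algebras $\K Q/\J^l$ were treated for $Q=A_m$ by Jasso \cite{JAS} (when $l=2$) and Vaso \cite{VAS}, and for $Q=\tilde{A}_m$ by Darp\"o and Iyama \cite{DI}. Related classifications appear in \cite{ST} and \cite{HJS}. For $l=2$ and arbitrary $Q$ the problem was solved by Vaso \cite{VAS2}. The aim of this article is to give a simpler proof of his theorem.

Call $Q$ \emph{sparse} if for each arrow $v\to u$ the outgoing degree of $v$ and the ingoing degree of $u$ add up to at most $3$. The \emph{length} of a finite $\tau$-orbit is the number of nonprojective modules in it. Our first result describes $n$-cluster tilting subcategories in terms of $\tau$ alone.

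\begin{theoremA}[Lemma \ref{lem:sparse}, Proposition \ref{prop:necessary} and Proposition \ref{prop:sufficient}]
Let $\La=\K Q/\J^2$ and $n\geq 2$. Then $\m\La$ has an $n$-cluster tilting subcategory if and only if $Q$ is sparse and $n$ divides the length of every $\tau$-orbit. In this case the $n$-cluster tilting subcategories are exactly those obtained by selecting every $n$-th module in each $\tau$-orbit, starting from the injective module if the orbit has one.
\end{theoremA}

The lengths of the orbits are easy to read off from $Q$, and this gives the main theorem of \cite{VAS2}. We recall the notion of an $n$-admissible quiver in Definition \ref{def:admissible}.

\begin{theoremB}[Vaso; Theorem \ref{thrm:main}]
Let $\La=\K Q/\J^2$ and $n\geq 2$. Then $\m\La$ has an $n$-cluster tilting subcategory if and only if $Q$ is $n$-admissible. If $Q$ is $n$-admissible and is not an oriented cycle, then the only such subcategory is $\add\big(\bigoplus_{j\geq 0}\tau_n^{-j}(\La)\big)$.
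\end{theoremB}

The proof in \cite{VAS2} computes cosyzygies and higher translates of the projective modules, and then checks rigidity and maximality, distinguishing cases according to the degrees of the vertices involved. It also relies on the classification of modules over string algebras \cite{ButRin}, on Iyama's theorem that $n$-cluster tilting subcategories are closed under $\tau_n^{-}$, and on \cite[Theorem 5.1]{DI} for oriented cycles. We use none of these results. In their place we have one observation, Lemma \ref{lem:key}: if $X$ is indecomposable and $\tau X$ is simple, then $\Omega X\isom\tau X$, and $\tau X$ is the only indecomposable module on which $\Ext^1_{\La}(X,-)$ does not vanish. This yields necessity, rigidity, maximality and uniqueness in a few lines each, and it covers oriented cycles as well. Only textbook Auslander--Reiten theory is assumed.

Several ingredients are not new. Lemma \ref{lem:sparse} combines the dimension count of \cite[Section 2.1]{VAS2} with a special case of \cite[Proposition 3.1]{VAS}, whose proof is credited there to Oppermann. The conclusion of Lemma \ref{lem:trichotomy} is that of \cite[Theorem 2.10(d)]{VAS2}, and the translates of simple modules are also computed in \cite[Section 2.2]{VAS2}. The factorization through an injective module in Lemma \ref{lem:key} is familiar from the stable equivalence between radical square zero algebras and hereditary algebras \cite[Section X.2]{ARS}. We prove everything that we need from these sources.

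Section \ref{sec:preliminaries} fixes notation and contains Lemma \ref{lem:key}. In Section \ref{sec:necessary} we derive the conditions of Theorem A and translate them into conditions on $Q$. In Section \ref{sec:sufficient} we prove the converse. In Section \ref{sec:main} we deduce Theorem B and recover two of its applications from \cite{VAS2}.

\section{Preliminaries and notation}\label{sec:preliminaries}

Throughout, $\K$ is an arbitrary field, $Q$ is a finite connected quiver, $\La=\K Q/\J^2$ and $n\geq 2$. Modules are finite-dimensional right modules. Subcategories are full and closed under isomorphisms, finite direct sums and direct summands. A subcategory $\cC\subseteq\m\La$ is \emph{$n$-cluster tilting} if it is functorially finite and
\begin{align}
\cC&=\{X\in\m\La\mid \Ext^i_{\La}(X,\cC)=0\text{ for all }0<i<n\},\label{eq:left}\\
\cC&=\{X\in\m\La\mid \Ext^i_{\La}(\cC,X)=0\text{ for all }0<i<n\}.\label{eq:right}
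\end{align}
Such a subcategory contains all projective and all injective modules. If $\La$ is representation-finite, then functorial finiteness is automatic.

We write $\Omega$ and $\Omega^{-}$ for the minimal syzygy and cosyzygy, and $D=\Hom_{\K}(-,\K)$. The duality $D$ replaces $Q$ by the opposite quiver, and it interchanges $\Omega$ with $\Omega^{-}$ and $\tau$ with $\tau^{-}$. We use the following standard facts, see \cite[Chapter IV]{ASS} or \cite[Chapters IV and V]{ARS}.
\begin{itemize}
\item If $P_1\to P_0\to X\to 0$ is a minimal projective presentation, then $\tau X$ is the kernel of $\nu P_1\to\nu P_0$, where $\nu=D\Hom_{\La}(-,\La)$.
\item The translation $\tau$ vanishes on projective modules. It is a bijection, with inverse $\tau^{-}$, from the isomorphism classes of nonprojective indecomposable modules to those of noninjective indecomposable modules.
\item We have the \emph{Auslander--Reiten formula} $\Ext^1_{\La}(X,Y)\isom D\overline{\Hom}_{\La}(Y,\tau X)$, where the bar denotes morphisms modulo those factoring through an injective module. In particular, $\Ext^1_{\La}(X,\tau X)\neq 0$ if $X$ is indecomposable and nonprojective.
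\end{itemize}

For a vertex $v$, let $\delta^{-}(v)$ and $\delta^{+}(v)$ be the numbers of arrows ending and starting at $v$, and set $\delta(v)=(\delta^{-}(v),\delta^{+}(v))$. Let $\epsilon_v$ be the trivial path and $S(v)$ the simple module at $v$. Paths are composed from left to right. The projective module $P(v)=\epsilon_v\La$ has a basis consisting of $\epsilon_v$ and the arrows starting at $v$. The injective module $I(u)=D(\La\epsilon_u)$ has a basis consisting of $\epsilon_u^{*}$, which spans the socle, and one element $\beta^{*}$ for each arrow $\beta$ ending at $u$. Here $\beta^{*}\beta=\epsilon_u^{*}$, and $\beta^{*}\gamma=0$ for all arrows $\gamma\neq\beta$. Sums indexed by $v\to u$ run over arrows.

The following notions are taken from \cite{VAS2}.

\begin{definition}\label{def:admissible}
A \emph{$k$-flow path} is a path $\mathbf{v}=(v_1\to v_2\to\cdots\to v_k)$ with $k\geq 2$ such that $\delta(v_s)=(1,1)$ holds exactly for $1<s<k$. Set $q_1=1$ if $\delta(v_1)=(2,1)$ and $q_1=0$ otherwise. Set $q_k=1$ if $\delta(v_k)=(1,2)$ and $q_k=0$ otherwise. Let $q(\mathbf{v})=q_1+q_k-1$. The quiver $Q$ is \emph{$n$-admissible} if the following hold.
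\begin{enumerate}[label=(\roman*)]
\item Every vertex $v$ satisfies $\delta^{\pm}(v)\leq 2$ and $\delta(v)\notin\{(0,2),(2,0)\}$, and $\delta(v)=(2,2)$ occurs only if $n=2$.
\item There are no multiple arrows.
\item Every arrow $v\to u$ satisfies $\delta^{+}(v)+\delta^{-}(u)\leq 3$.
\item Either $Q=\tilde{A}_m$ and $n\mid m$, or $Q$ is not an oriented cycle and $n\mid k+q(\mathbf{v})$ for every $k$-flow path $\mathbf{v}$.
\end{enumerate}
\end{definition}

The next lemma holds for every $Q$.

\begin{lemma}\label{lem:key}
Let $X$ be an indecomposable module such that $\tau X$ is simple.
\begin{enumerate}[label=(\alph*)]
\item If $Y$ is indecomposable and $Y\not\isom\tau X$, then $\Ext^1_{\La}(X,Y)=0$.
\item We have $\Omega X\isom\tau X$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By the Auslander--Reiten formula it suffices to show that every morphism $f\colon Y\to\tau X$ factors through the injective hull $E$ of $Y$. The morphism $f$ vanishes on $\soc Y$, since otherwise it would be a split epimorphism and so $Y\isom\tau X$. As $\rad^2\La=0$, the module $E/\soc E$ is semisimple. Hence its submodule $Y/\soc Y$ is a direct summand, and $f$ extends to $E$.

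(b) The module $\Omega X$ is nonzero. It lies in the radical of the projective cover of $X$, so it is semisimple and $\Hom_{\La}(\Omega X,S)\isom\Ext^1_{\La}(X,S)$ for every simple module $S$. By the Auslander--Reiten formula this space vanishes if $S\not\isom\tau X$, and has dimension at most one if $S\isom\tau X$. The claim follows.
\end{proof}

\section{Necessary conditions}\label{sec:necessary}

\subsection{Sparse quivers}

Recall that $Q$ is \emph{sparse} if it satisfies Definition \ref{def:admissible}(iii). This condition is self-dual. It implies that $\delta^{\pm}(v)\leq 2$ for all $v$ and that there are no multiple arrows.

\begin{lemma}\label{lem:sparse}
If $\Ext^1_{\La}(D\La,\La)=0$, then $Q$ is sparse. In particular, this holds if $\m\La$ has an $n$-cluster tilting subcategory.
\end{lemma}

\begin{proof}
Let $v\to u$ be an arrow and set $I=I(u)$. The projective cover of $I$ is $P=\bigoplus_{w\to u}P(w)$, and so
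\[
\dim\Omega I=\sum_{w\to u}(1+\delta^{+}(w))-(1+\delta^{-}(u))=\sum_{w\to u}\delta^{+}(w)-1\geq\delta^{+}(v)+\delta^{-}(u)-2.
\]
Since $\Omega I$ is semisimple, it remains to show that its only idempotent endomorphisms are $0$ and $1$. Let $e$ be such an endomorphism. As $\Ext^1_{\La}(I,P)=0$, it extends to an endomorphism $f$ of $P$, which induces an endomorphism $g$ of $I$. The endomorphism ring of $I$ is local, so after replacing $(e,f,g)$ by $(1-e,1-f,1-g)$ if necessary, we may assume that $g$ is invertible. Since $P\to I$ is a projective cover, $f$ is then surjective and hence bijective. Thus $e$ is injective, that is, $e=1$.
\end{proof}

\begin{lemma}\label{lem:trichotomy}
If $Q$ is sparse, then every indecomposable module is simple, projective or injective. In particular, $\La$ is representation-finite.
\end{lemma}

\begin{proof}
Let $X$ be indecomposable and not simple. Then $X\alpha\neq 0$ for some arrow $\alpha\colon v\to u$. We have $\delta^{+}(v)=1$ or $\delta^{-}(u)=1$, and by duality we may assume that $\delta^{+}(v)=1$. At most one further arrow ends at $u$, and by sparseness each arrow ending at $u$ is the only arrow starting at its source. Choose $x\in X$ with $y=x\alpha\neq 0$.

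Assume first that for every arrow $\beta\colon w\to u$ there is $x_{\beta}\in X\epsilon_w$ with $x_{\beta}\beta=y$. Then $\epsilon_u^{*}\mapsto y$ and $\beta^{*}\mapsto x_{\beta}$ define a morphism $I(u)\to X$. It is nonzero on the socle, so it is a split monomorphism and $X\isom I(u)$.

Otherwise a second arrow $\beta$ ends at $u$ and $y\notin X\beta$. Choose a linear form $\varphi$ on $X$ with $\varphi(X\beta)=0$ and $\varphi(y)=1$. Then
\[
X\longrightarrow P(v),\qquad z\longmapsto\varphi(z\alpha)\,\epsilon_v+\varphi(z\epsilon_u)\,\alpha
\]
is a morphism of modules. It sends $x$ to a generator of $P(v)$, so it is a split epimorphism and $X\isom P(v)$.
\end{proof}

\subsection{\texorpdfstring{$\tau$}{tau}-orbits}

From now until the end of Section \ref{sec:sufficient} we assume that $Q$ is sparse. Since $\La$ is representation-finite, the indecomposable modules are partitioned, up to isomorphism, into \emph{$\tau$-orbits}
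\begin{equation}\label{eq:orbit}
X,\ \tau X,\ \ldots,\ \tau^{\ell}X
\end{equation}
of two kinds. In a \emph{linear} orbit, $\ell\geq 0$, the module $X$ is injective and $\tau^{\ell}X$ is projective. In a \emph{cyclic} orbit, $\ell\geq 1$ is minimal with $\tau^{\ell}X\isom X$, and any member of the orbit can serve as $X$. In both cases $\ell$ is the \emph{length} of the orbit.

\begin{lemma}\label{lem:ext}
Let $X$ be indecomposable and let $i\geq 1$ be such that $\tau^iX\neq 0$.
\begin{enumerate}[label=(\alph*)]
\item We have $\Omega^{i-1}X\isom\tau^{i-1}X$ and $\Ext^i_{\La}(X,\tau^iX)\neq 0$.
\item If $\tau^iX$ is not projective, then $\Ext^i_{\La}(X,Y)=0$ for all indecomposable $Y\not\isom\tau^iX$.
\end{enumerate}
\end{lemma}

\begin{proof}
The modules $\tau X,\ldots,\tau^{i-1}X$ are neither projective nor injective, so they are simple by Lemma \ref{lem:trichotomy}. Applying Lemma \ref{lem:key}(b) repeatedly gives $\Omega^{i-1}X\isom\tau^{i-1}X$. Therefore
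\[
\Ext^i_{\La}(X,-)\isom\Ext^1_{\La}(\tau^{i-1}X,-),
\]
and (a) follows. In (b) the module $\tau^iX$ is simple too, so Lemma \ref{lem:key}(a) applies to $\tau^{i-1}X$.
\end{proof}

\begin{definition}\label{def:spaced}
A subcategory $\cC\subseteq\m\La$ is \emph{$n$-spaced} if every $\tau$-orbit can be written in the form (\ref{eq:orbit}) in such a way that $n\mid\ell$ and, for $0\leq j\leq\ell$, we have $\tau^jX\in\cC$ if and only if $n\mid j$.
\end{definition}

An $n$-spaced subcategory exists if and only if $n$ divides the length of every $\tau$-orbit. It contains all projective and all injective modules. The notion is self-dual, since $D$ reverses each orbit.

\begin{proposition}\label{prop:necessary}
Every $n$-cluster tilting subcategory $\cC\subseteq\m\La$ is $n$-spaced.
\end{proposition}

\begin{proof}
We first claim that for every indecomposable module $Y$, one of $Y,\tau Y,\ldots,\tau^{n-1}Y$ is a nonzero module in $\cC$. This is clear if $Y\in\cC$ or if one of these modules is nonzero and projective. Otherwise all of them are nonprojective, and (\ref{eq:left}) gives an indecomposable $C\in\cC$ and $0<i<n$ with $\Ext^i_{\La}(Y,C)\neq 0$. Then $C\isom\tau^iY$ by Lemma \ref{lem:ext}(b), which proves the claim.

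Now let $Z\in\cC$ be indecomposable and nonprojective, and apply the claim to $\tau Z$. We find that $\tau^iZ$ is a nonzero module in $\cC$ for some $1\leq i\leq n$. Lemma \ref{lem:ext}(a) excludes $i<n$. Hence the next member of $\cC$ after $Z$ in its orbit is reached in exactly $n$ steps.

Every orbit can be written as in (\ref{eq:orbit}) with $X\in\cC$: a linear orbit starts with an injective module, and a cyclic orbit meets $\cC$ by the claim. By the previous paragraph, for $0\leq j\leq\ell$ we have $\tau^jX\in\cC$ if and only if $n\mid j$. Finally, $\tau^{\ell}X$ is projective or isomorphic to $X$. Thus it lies in $\cC$, and so $n\mid\ell$.
\end{proof}

\subsection{Flow paths}

We now compute the lengths of the orbits. Call an arrow $v\to u$ \emph{plain} if $\delta^{+}(v)=\delta^{-}(u)=1$. For such an arrow we have $P(v)\isom I(u)$.

\begin{lemma}\label{lem:simples}
\begin{enumerate}[label=(\alph*)]
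\item If an arrow $v\to u$ is plain, then $\tau S(v)\isom S(u)$. If it is not plain, then $\tau S(v)$ is a nonsimple indecomposable projective module and $\tau^{-}S(u)$ is a nonsimple indecomposable injective module.
\item Every $\tau$-orbit of positive length contains a simple module.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Applying $\nu$ to the minimal projective presentation of $S(v)$ gives an exact sequence
\[
0\longrightarrow\tau S(v)\longrightarrow\bigoplus_{\alpha\colon v\to w}I(w)\longrightarrow I(v).
\]
On the summand indexed by $\alpha$, the last map sends $\alpha^{*}$ to $\epsilon_v^{*}$ and the other basis vectors to zero. Hence $\dim\tau S(v)=\sum_{v\to w}(1+\delta^{-}(w))-1$. This equals $1$ exactly when $v\to u$ is plain, and then $\tau S(v)\isom\soc I(u)\isom S(u)$. Otherwise $\tau S(v)$ is neither simple nor injective, so it is projective by Lemma \ref{lem:trichotomy}. The statement about $\tau^{-}S(u)$ is dual.

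(b) By Lemma \ref{lem:trichotomy}, cyclic orbits consist of simple modules. So it suffices to show that $\tau I$ is simple whenever $I$ is an indecomposable injective module that is neither simple nor projective. Let $U$ be the set of targets of the arrows that are not plain. If $u\notin U$, then $I(u)$ is simple or projective, so there are at most $|U|$ such modules $I$. By (a), the $|U|$ pairwise nonisomorphic modules $\tau^{-}S(u)$ with $u\in U$ are among them. Hence there are no others.
\end{proof}

\begin{proposition}\label{prop:lengths}
\begin{enumerate}[label=(\alph*)]
\item If $Q=\tilde{A}_m$, then the only $\tau$-orbit of positive length is cyclic of length $m$.
\item If $Q$ is not an oriented cycle, then all $\tau$-orbits are linear. The positive lengths that occur are the numbers $k+q(\mathbf{v})$ for the $k$-flow paths $\mathbf{v}$, the number $1$ if some vertex has degree $(0,2)$ or $(2,0)$, and the number $2$ if some vertex has degree $(2,2)$.
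\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma \ref{lem:simples}(b) we only need to consider the orbits of simple modules. In (a) all arrows are plain, so the result follows from Lemma \ref{lem:simples}(a).

For (b), let $\mathbf{v}$ be a $k$-flow path. Set $a=\delta^{+}(v_1)\in\{1,2\}$ and $b=k+1-\delta^{-}(v_k)\in\{k-1,k\}$. Then $a\leq b$; for $k=2$ this is sparseness. The arrows of $\mathbf{v}$ between $v_a$ and $v_b$ are plain, so $S(v_a),\ldots,S(v_b)$ are consecutive members of one orbit.

This orbit starts with an injective module $a-1+q_1$ steps before $S(v_a)$. Indeed, if $\delta(v_1)=(0,1)$, then $a-1+q_1=0$ and $S(v_a)$ is injective. Otherwise $\delta(v_1)=(2,1)$ or $\delta^{+}(v_1)=2$. In both cases $a-1+q_1=1$ and an arrow that is not plain ends at $v_a$, so $\tau^{-}S(v_a)$ is injective by Lemma \ref{lem:simples}(a). Dually, the orbit ends with a projective module $k-b+q_k$ steps after $S(v_b)$. It is therefore linear of length
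\[
(a-1+q_1)+(b-a)+(k-b+q_k)=k+q(\mathbf{v}).
\]

Since $Q$ is finite, connected and not an oriented cycle, every arrow extends to a flow path by passing through vertices of degree $(1,1)$ in both directions. If $\delta^{+}(v)=1$ or $\delta^{-}(v)=1$, extend the unique arrow starting, respectively ending, at $v$. Then $v$ is one of $v_a,\ldots,v_b$, so the orbit of $S(v)$ is among those just found. The remaining vertices have degree $(0,0)$, $(0,2)$, $(2,0)$ or $(2,2)$, and meet no plain arrow. By Lemma \ref{lem:simples}(a), the orbits of the corresponding simple modules are linear of length $0$, $1$, $1$ and $2$, respectively.
\end{proof}

\section{Sufficient conditions}\label{sec:sufficient}

We keep the assumption that $Q$ is sparse, and prove the converse of Proposition \ref{prop:necessary}.

\begin{proposition}\label{prop:sufficient}
Every $n$-spaced subcategory $\cC\subseteq\m\La$ is $n$-cluster tilting.
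\end{proposition}

\begin{proof}
Functorial finiteness holds by Lemma \ref{lem:trichotomy}. By duality it is enough to prove (\ref{eq:left}), and we may check it on an indecomposable nonprojective module $X$.

If $X\in\cC$ and $0<i<n$, then $\tau^iX$ is indecomposable and not in $\cC$. In particular it is not projective, and so $\Ext^i_{\La}(X,\cC)=0$ by Lemma \ref{lem:ext}(b). If $X\notin\cC$, then $\tau^iX$ is a nonzero module in $\cC$ for some $0<i<n$, and so $\Ext^i_{\La}(X,\cC)\neq 0$ by Lemma \ref{lem:ext}(a).
\end{proof}

Together with Lemma \ref{lem:sparse} and Proposition \ref{prop:necessary}, this proves Theorem A.

\section{Main result and applications}\label{sec:main}

We return to an arbitrary finite connected quiver $Q$.

\begin{theorem}\label{thrm:main}
Let $\La=\K Q/\J^2$ and $n\geq 2$. The following are equivalent.
\begin{enumerate}[label=(\alph*)]
\item The category $\m\La$ has an $n$-cluster tilting subcategory.
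\item The quiver $Q$ is sparse and $n$ divides the length of every $\tau$-orbit.
\item The quiver $Q$ is $n$-admissible.
\end{enumerate}
Assume that these conditions hold. If $Q=\tilde{A}_m$, then there are exactly $n$ subcategories as in (a). Otherwise there is exactly one, namely
\[
\cC=\add\Big(\bigoplus_{j\geq 0}\tau^{-jn}(\La)\Big)=\add\Big(\bigoplus_{j\geq 0}\tau_n^{-j}(\La)\Big).
\]
\end{theorem}

\begin{proof}
The equivalence of (a) and (b) is Theorem A. Both (b) and (c) include sparseness, which implies Definition \ref{def:admissible}(ii) and the bounds $\delta^{\pm}(v)\leq 2$. For a sparse quiver, Proposition \ref{prop:lengths} shows that the rest of (i), together with (iv), says precisely that $n$ divides all orbit lengths. Hence (b) and (c) are equivalent.

Assume that these conditions hold. By Propositions \ref{prop:necessary} and \ref{prop:sufficient}, the $n$-cluster tilting subcategories are the $n$-spaced ones. Definition \ref{def:spaced} leaves $n$ choices on a cyclic orbit and one choice on a linear orbit. By Proposition \ref{prop:lengths} this gives the stated numbers of subcategories. When all orbits are linear it also gives the first formula for $\cC$, in which only finitely many summands are nonzero.

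For the second formula, it suffices to show that $\tau_n^{-}Y\isom\tau^{-n}Y$ for every indecomposable $Y\in\cC$. If $Y$ is injective, both sides vanish. Otherwise $\tau^{-n}Y\neq 0$, and the dual of Lemma \ref{lem:ext}(a) gives $\Omega^{-(n-1)}Y\isom\tau^{-(n-1)}Y$. Applying $\tau^{-}$ completes the proof.
\end{proof}

\begin{example}
Let $Q$ be the quiver $1\to 2\to 3$ with an additional loop at $1$. It is sparse. Besides the projective-injective module $P(2)$, there are the two $\tau$-orbits
\[
I(2),\ S(1),\ P(1)\qquad\text{and}\qquad I(1),\ S(2),\ S(3).
\]
They come from the flow paths $1\to 1$ and $1\to 2\to 3$, and both have length $2$. Thus $\add(\La\oplus D\La)$ is the unique $2$-cluster tilting subcategory, and there is no $n$-cluster tilting subcategory for $n>2$.
\end{example}

We close by showing how Theorems C and D of \cite{VAS2} follow from the description by orbits.

\subsection{\texorpdfstring{$n\ZZ$}{nZ}-cluster tilting subcategories}

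Following \cite{IJ}, an $n$-cluster tilting subcategory $\cC$ is \emph{$n\ZZ$-cluster tilting} if $\Omega^n(\cC)\subseteq\cC$.

\begin{corollary}
The category $\m\La$ has an $n\ZZ$-cluster tilting subcategory if and only if either $Q=A_m$ and $n\mid m-1$, or $Q=\tilde{A}_m$ and $n\mid m$.
\end{corollary}

\begin{proof}
The quivers $A_m$ and $\tilde{A}_m$ are those in which all arrows are plain, and the divisibility conditions express their $n$-admissibility. So we must show that an $n$-cluster tilting subcategory $\cC$ is closed under $\Omega^n$ if and only if all arrows are plain.

If all arrows are plain, then every nonprojective indecomposable module $X$ is simple, and $\Omega X\isom\tau X$ by Lemmas \ref{lem:simples}(a) and \ref{lem:key}(b). As $\cC$ is $n$-spaced, it is closed under $\Omega^n$. If $v\to u$ is not plain, then $\tau S(v)$ is projective and $\tau^{-}S(u)$ is injective. Hence $X=\tau^{-(n-1)}S(v)$ is a nonzero module in $\cC$, while $S(u)\notin\cC$. But by Lemma \ref{lem:ext}(a), the module $\Omega^nX\isom\Omega S(v)$ has $S(u)$ as a direct summand.
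\end{proof}

\subsection{A lattice of \texorpdfstring{$n$}{n}-cluster tilting subcategories}

Here we also allow $n=1$, in which case the only $n$-cluster tilting subcategory is $\m\La$. Set $N=1$ if $Q=A_1$ or if $Q$ is not sparse. Otherwise let $N$ be the greatest common divisor of the lengths of the $\tau$-orbits. By Theorem \ref{thrm:main}, this is the \emph{admissible degree} of $Q$ in the sense of \cite{VAS2}.

\begin{corollary}
If $Q$ is not an oriented cycle, then the subcategories of $\m\La$ that are $n$-cluster tilting for some $n\geq 1$, ordered by inclusion, form a lattice isomorphic to the opposite of the lattice of divisors of $N$.
\end{corollary}

\begin{proof}
If $Q=A_1$ or $Q$ is not sparse, then the only such subcategory is $\m\La$. Otherwise, by Theorem \ref{thrm:main}, they are the subcategories $\cC_n=\add\big(\bigoplus_{j\geq 0}\tau^{-jn}(\La)\big)$ with $n\mid N$. If $n'\mid n$, then clearly $\cC_n\subseteq\cC_{n'}$. Conversely, assume that $\cC_n\subseteq\cC_{n'}$ and let $P$ be the projective module in an orbit of positive length. Then $\tau^{-n}P$ is a nonzero module in $\cC_{n'}$, and so $n'\mid n$.
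\end{proof}

\begin{thebibliography}{HJS22}

\bibitem[ASS06]{ASS}
I.~Assem, D.~Simson and A.~Skowro\'nski, \emph{Elements of the representation theory of associative algebras, Vol.~1}, London Math. Soc. Student Texts 65, Cambridge University Press, 2006.

\bibitem[ARS95]{ARS}
M.~Auslander, I.~Reiten and S.~O.~Smal\o, \emph{Representation theory of Artin algebras}, Cambridge Studies in Advanced Mathematics 36, Cambridge University Press, 1995.

\bibitem[BR87]{ButRin}
M.~C.~R.~Butler and C.~M.~Ringel, \emph{Auslander--Reiten sequences with few middle terms and applications to string algebras}, Comm. Algebra 15 (1987), 145--179.

\bibitem[DI20]{DI}
E.~Darp\"o and O.~Iyama, \emph{$d$-representation-finite self-injective algebras}, Adv. Math. 362 (2020), 106932.

\bibitem[HJS22]{HJS}
J.~Haugland, K.~M.~Jacobsen and S.~Schroll, \emph{The role of gentle algebras in higher homological algebra}, Forum Math. 34 (2022); arXiv:2107.01045.

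\bibitem[Iya07]{IYA2}
O.~Iyama, \emph{Higher-dimensional Auslander--Reiten theory on maximal orthogonal subcategories}, Adv. Math. 210 (2007), 22--50.

\bibitem[Iya08]{IYA1}
O.~Iyama, \emph{Auslander--Reiten theory revisited}, in: Trends in representation theory of algebras and related topics, Eur. Math. Soc., 2008; arXiv:0803.2841.

\bibitem[IJ17]{IJ}
O.~Iyama and G.~Jasso, \emph{Higher Auslander correspondence for dualizing $R$-varieties}, Algebr. Represent. Theory 20 (2017), 335--354.

\bibitem[Jas16]{JAS}
G.~Jasso, \emph{$n$-abelian and $n$-exact categories}, Math. Z. 283 (2016), 703--759.

\bibitem[ST21]{ST}
M.~H.~Sand\o y and L.-P.~Thibault, \emph{Classification results for $n$-hereditary monomial algebras}, arXiv:2101.12746.

\bibitem[Vas19]{VAS}
L.~Vaso, \emph{$n$-cluster tilting subcategories of representation-directed algebras}, J. Pure Appl. Algebra 223 (2019), 2101--2122; arXiv:1705.01031.

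\bibitem[Vas23]{VAS2}
L.~Vaso, \emph{$n$-cluster tilting subcategories for radical square zero algebras}, J. Pure Appl. Algebra 227 (2023); arXiv:2105.05830. Numbering refers to the arXiv version.

\end{thebibliography}

\end{document}
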